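\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\var}{\mathrm{Var}}
\numberwithin{equation}{section}

\begin{document}
\title{Nonlinear large deviations by half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large deviations, low complexity gradient, mean value inequality, mean field approximation}
\subjclass[2020]{60F10, 60C05}

\begin{abstract}
We give a short proof of the large deviation theorem of Chatterjee and Dembo for nonlinear functions of independent Bernoulli variables. The upper tail event is covered by half-spaces, one for each point in a net of the gradients, and a union bound then gives an inequality stronger than the original one. The same method yields their approximation of normalizing constants, also with a smaller error.
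\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivating example}
Consider the number of edges and the number of triangles in an Erd\H{o}s--R\'enyi random graph. The first is a linear function of independent Bernoulli variables. The event that it is large is a half-space, and Chernoff's bound gives the correct exponential rate. The second is a cubic polynomial that is neither convex nor concave, and its upper tail resisted analysis for many years. The rate was identified by Chatterjee and Varadhan \cite{cv} for dense graphs. For polynomially sparse graphs it was first obtained from a general theorem of Chatterjee and Dembo \cite{cd}, together with the solution of a variational problem by Lubetzky and Zhao \cite{lz}.

The property of the triangle count used in \cite{cd} is that its gradient takes few values, up to a small error. We will see that this property reduces the nonlinear problem directly to the linear one. The upper tail event lies in a union of few half-spaces, each of which has probability as small as one could hope for.

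\subsection{Goal of the paper}
Fix $p\in(0,1)$, and let $Y$ be a random point of $\{0,1\}^n$ with independent $Bernoulli(p)$ coordinates. For $f:[0,1]^n\to\rr$, put
\begin{align*}
I_p(x)&:=\sum_{i=1}^n\Bigl(x_i\log\frac{x_i}{p}+(1-x_i)\log\frac{1-x_i}{1-p}\Bigr),\\
\phi_p(t)&:=\inf\{I_p(x): x\in[0,1]^n,\ f(x)\ge tn\},
\end{align*}
with $0\log 0=0$ and $\inf\emptyset=\infty$. The main theorem of \cite{cd} bounds the error in the approximation $\log\pp(f(Y)\ge tn)\approx-\phi_p(t)$. Our goal is to prove it as simply as possible.

The original proof begins with the normalizing constant of a Gibbs measure, which is analyzed through second moment estimates for the vector of conditional means. The result is then applied to a smooth cutoff of $f$, whose gradients need a new net. Yan \cite{yan} extended this argument beyond Bernoulli variables. Eldan \cite{eldan} used a diffusion process, and Augeri \cite{augeri2} a transportation inequality, to get bounds in terms of mean widths. Austin \cite{austin} treated Gibbs measures by information theory. His passage to product measures uses Marton's inequality, and costs a square root of the complexity.

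The simplest earlier argument known to us, and the closest to ours, is that of Augeri \cite{augeri}. She combines the ordinary mean value theorem with the minimax theorem and a union bound. The minimax step needs convexity, so her bounds require a net for the \emph{convex hull} of $\nabla f([0,1]^n)$, whereas \cite{cd} assumes only a net for $\nabla f(\{0,1\}^n)$. The convex hull of a set can be far more expensive to cover than the set itself. Her tail bound \cite{augeri} also uses a second net, for a scalar parameter, and assumes that $\phi_p$ is strictly increasing.

We use instead the multidirectional mean value inequality of Clarke and Ledyaev \cite{cl}, whose smooth case is proved below in a few lines. It produces an actual gradient rather than a convex combination of gradients, and it applies directly to the tail event. As a result, our proof of the tail bound has no Gibbs measure, cutoff function, minimax theorem or auxiliary net.

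The other ingredients are also known. Bounding a tail event by covering it with convex sets is the method of Cook and Dembo \cite{cook}, who built their covers by spectral arguments in order to avoid the gradient condition. The multilinear extension is used in \cite{eldan, augeri2}. Our lower bounds come from the usual change of measure, as in \cite{cd}. What we contribute is the observation that, through the Clarke--Ledyaev inequality, a net of gradients is already a cover by half-spaces.

\subsection{The main result}
Throughout, $f$ is $C^2$ on $(0,1)^n$, and $f$ and its partial derivatives $f_i$, $f_{ij}$ have continuous extensions to $[0,1]^n$. Writing $\|\cdot\|$ for the supremum norm, let
\[
a:=\|f\|,\qquad b_i:=\|f_i\|,\qquad c_{ij}:=\|f_{ij}\|,
\]
and
\[
\bar b:=\Bigl(\frac1n\sum_i b_i^2\Bigr)^{1/2},\qquad
\sigma:=\Bigl(\frac1n\sum_{i,j} c_{ij}^2\Bigr)^{1/2}.
\]
Points of $\{0,1\}^n$ are called vertices. For $\ep>0$, the symbol $\dd(\ep)$ stands for any finite subset of $\rr^n$ satisfying
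\begin{equation}\label{net}
\min_{d\in\dd(\ep)}\sum_i(f_i(x)-d_i)^2\le n\ep^2\quad\text{for every vertex } x.
\end{equation}
Here is \cite[Theorem 1.1]{cd}. We write $\log^+:=\max\{\log,0\}$.

\begin{thm}[Chatterjee and Dembo]\label{main}
Let $t\in\rr$ and $\delta,\ep>0$. Put $K:=\phi_p(t)/n$, $C_p:=|\log p|+|\log(1-p)|$ and
\[
\alpha:=nK+nC_p,\qquad \beta_i:=\frac{2Kb_i}{\delta}+C_p,\qquad
\gamma_{ij}:=\frac{2Kc_{ij}}{\delta}+\frac{6Kb_ib_j}{n\delta^2}.
\]
If $0<K<\infty$, then
\[
\log\pp(f(Y)\ge tn)\le-\phi_p(t-\delta)+\mathcal{C}+\mathcal{S},
\]
where the complexity term $\mathcal{C}$ and the smoothness term $\mathcal{S}$ are
\begin{align*}
\mathcal{C}&:=\frac14\Bigl(n\sum_i\beta_i^2\Bigr)^{1/2}\ep+3n\ep
+\log^+\frac{4K\bar b}{\delta\ep}+\log\Bigl|\dd\Bigl(\frac{\delta\ep}{4K}\Bigr)\Bigr|,\\
\mathcal{S}&:=4\Bigl(\sum_i(\alpha\gamma_{ii}+\beta_i^2)
+\frac14\sum_{i,j}\bigl(\alpha\gamma_{ij}^2+\beta_i\beta_j\gamma_{ij}+4\beta_i\gamma_{ij}\bigr)\Bigr)^{1/2}\\
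&\qquad+\frac14\Bigl(\sum_i\beta_i^2\Bigr)^{1/2}\Bigl(\sum_i\gamma_{ii}^2\Bigr)^{1/2}+3\sum_i\gamma_{ii}+\log2.
\end{align*}
When $\phi_p(t-\delta)\ge1/11$, one may replace $\log^+$ by $\log$. In the other direction, for every $t$,
\[
\log\pp(f(Y)\ge tn)\ge-\phi_p(t+\delta_0)-\ep_0n-\log2,
\]
where
\[
\ep_0:=\frac1{\sqrt n}\Bigl(4+\Bigl|\log\frac p{1-p}\Bigr|\Bigr),\qquad
\delta_0:=\frac2n\Bigl(\sum_i(ac_{ii}+b_i^2)\Bigr)^{1/2}.
\]
\end{thm}

The condition $0<K<\infty$ only ensures that $\mathcal{C}$ is defined. If $K=0$ the main term vanishes, and if $K=\infty$ the event is empty. The statement in \cite{cd} has $\log$ in place of $\log^+$ without restriction, which is a harmless slip. Indeed, as $\delta\to\infty$ with everything else fixed, one may use the net $\{0\}$, and that logarithm tends to $-\infty$ while all other terms stay bounded.

The upper bound in Theorem \ref{main} is a weak form of the following inequality.

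\begin{thm}\label{clean}
For every $t\in\rr$ and $\ep>0$,
\[
\pp(f(Y)\ge tn)\le|\dd(\ep)|\,e^{-\phi_p(t-\ep-2\sigma)}.
\]
If the inequality in \eqref{net} holds for all $x\in[0,1]^n$, then $2\sigma$ may be deleted.
\end{thm}

The nets constructed in \cite{cd} for subgraph counts and for three-term progressions are of the second kind, so in those applications no smoothness term is needed.

\subsection{Approximation of normalizing constants}
Although we do not need it for Theorem \ref{main}, the other general theorem of \cite{cd} follows by the same method. Let $I(x):=\sum_i(x_i\log x_i+(1-x_i)\log(1-x_i))$, and
\[
F:=\log\sum_{x\in\{0,1\}^n}e^{f(x)},\qquad W:=\max_{x\in[0,1]^n}(f(x)-I(x)).
\]

\begin{thm}\label{free}
For every $\ep>0$,
\[
-\frac18\sum_ic_{ii}\le F-W\le\log|\dd(\ep)|+n\ep+\frac58\sum_ic_{ii}
+\min\Bigl\{2a,\ \frac1{32}\sum_{i,j}c_{ij}^2\Bigr\}.
\]
\end{thm}

The minimum is at most the geometric mean $\frac14(a\sum c_{ij}^2)^{1/2}$. Theorem \ref{free} therefore implies \cite[Theorem 1.6]{cd}, where the lower bound on $F-W$ is $-\frac12\sum c_{ii}$ and the upper bound is at least
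$\log|\dd(\ep)|+3n\ep+3\sum c_{ii}+2(a\sum c_{ij}^2)^{1/2}$.

\section{Proof sketch}
Suppose first that $\dd(\ep)$ approximates $\nabla f$ on the whole cube. Take $r$ just below $\phi_p(t-\ep)$. On the convex set $C=\{I_p\le r\}$ we have $f<(t-\ep)n$. If $f(x)\ge tn$, the mean value theorem gives, for each $y\in C$, a point $z$ with
\[
\nabla f(z)\cdot(x-y)>\ep n.
\]
Because $C$ is convex, a single $z$ can be chosen that works for all $y\in C$. Replacing $\nabla f(z)$ by a nearby $d\in\dd(\ep)$ leaves $d\cdot x>\max_{y\in C}d\cdot y$. So $x$ belongs to one of $|\dd(\ep)|$ half-spaces that avoid $C$, and each of these has probability at most $e^{-r}$.

When the net is available only at the vertices, we apply this argument to the multilinear polynomial that agrees with $f$ at the vertices. Rounding $z$ to a random vertex changes the gradient of that polynomial very little, and this is where $\sigma$ enters.

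\section{Proof of Theorem \ref{clean}}
The first lemma is the smooth case of the Clarke--Ledyaev inequality \cite{cl}. Proving it by optimizing over the convex hull of a point and a set, in the manner of Rolle's theorem, is also a known idea; see \cite{acl}.

\begin{lmm}\label{mvt}
Let $G$ be a $C^1$ function on a convex set $Q\subseteq\rr^m$. Let $x\in Q$, and let $C\subseteq Q$ be nonempty, compact and convex. Then there is $z\in Q$ such that
\[
\nabla G(z)\cdot(x-y)\ge G(x)-\max_CG\quad\text{for all } y\in C.
\]
\end{lmm}
\begin{proof}
Let $\rho:=G(x)-\max_CG$, and define $\Phi(s,w):=G(x+s(w-x))+s\rho$ on $[0,1]\times C$. Since $\Phi(1,w)\le G(x)=\Phi(0,w)$, there is a maximizer $(s,w)$ of $\Phi$ with $s<1$. Put $z:=x+s(w-x)$. For $y\in C$ and $0<h<1-s$,
\[
z+h(y-x)=x+(s+h)(w'-x),\quad\text{where } w':=\frac{sw+hy}{s+h}\in C.
\]
The inequality $\Phi(s+h,w')\le\Phi(s,w)$ thus reads $G(z+h(y-x))-G(z)\le-h\rho$. Divide by $h$ and let $h\to0$.
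\end{proof}

For $z\in[0,1]^n$, let $\mu_z$ be the product measure on $\{0,1\}^n$ with mean $z$, and let
\[
L_z(x):=\log\frac{\mu_z(x)}{\pp(Y=x)}=\sum_i\Bigl(x_i\log\frac{z_i}p+(1-x_i)\log\frac{1-z_i}{1-p}\Bigr).
\]
If $X$ is any random vertex with mean $z$, then $L_z(X)$ is almost surely finite and has mean $I_p(z)$. This gives a classical form of Chernoff's bound (see \cite{csiszar, cook}).

\begin{lmm}\label{convex}
If $H\subseteq[0,1]^n$ is convex and $I_p\ge r$ on $H$, then $\pp(Y\in H)\le e^{-r}$.
\end{lmm}
\begin{proof}
Assume that $\pp(Y\in H)>0$, and let $z:=\ee(Y\mid Y\in H)\in H$. By Jensen's inequality,
\[
1\ge\mu_z(H)=\pp(Y\in H)\,\ee(e^{L_z(Y)}\mid Y\in H)\ge\pp(Y\in H)\,e^{I_p(z)}.\qedhere
\]
\end{proof}

From now on $Z$ denotes a random vertex with law $\mu_z$, and
\[
g(z):=\ee f(Z).
\]
This is a polynomial, affine in each variable, which equals $f$ at the vertices. We write $g_i:=\partial g/\partial z_i$.

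We need one standard variance bound. If a function $u$ on $\{0,1\}^n$ changes by at most $r_j$ when coordinate $j$ is flipped, then
\begin{equation}\label{var}
\var(u(Z))\le\frac14\sum_jr_j^2.
\end{equation}
Indeed, the $j$th increment of the martingale $\ee(u(Z)\mid Z_1,\dots,Z_j)$ is $Z_j-z_j$ times a factor bounded by $r_j$.

\begin{lmm}\label{round}
For all $z\in[0,1]^n$, we have $|g(z)-f(z)|\le\frac18\sum_ic_{ii}$. Also, for each $i$,
\[
\ee g_i(Z)=g_i(z),\qquad\var(g_i(Z))\le\frac14\sum_jc_{ij}^2,\qquad|g_i(Z)-f_i(Z)|\le\frac{c_{ii}}2.
\]
\end{lmm}
\begin{proof}
A $C^2$ function $u$ on $[0,1]$ is within $\|u''\|/8$ of the affine function with the same endpoint values. Hence, when $z_1,\dots,z_n$ are replaced one at a time by $Z_1,\dots,Z_n$, the $i$th step changes the expected value of $f$ by at most $c_{ii}/8$. This is the first claim.

The identity $\ee g_i(Z)=g_i(z)$ holds because $g_i$ is affine in each variable. Finally, at a vertex $v$,
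\[
g_i(v)=\int_0^1f_i(v_1,\dots,v_{i-1},s,v_{i+1},\dots,v_n)\,ds.
\]
This is within $c_{ii}/2$ of $f_i(v)$. It changes by at most $c_{ij}$ when $v_j$ is flipped, so \eqref{var} gives the variance bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clean}]
By Lemma \ref{round} and the Cauchy--Schwarz inequality, $\|g-f\|\le\sigma n$, and for each $z\in[0,1]^n$,
\[
\ee\sum_i|g_i(z)-f_i(Z)|\le\sum_i\Bigl(\sum_jc_{ij}^2\Bigr)^{1/2}\le\sigma n.
\]
So some vertex $v$ has $\sum_i|g_i(z)-f_i(v)|\le\sigma n$. Applying \eqref{net} at $v$, we get
\begin{equation}\label{net2}
\min_{d\in\dd(\ep)}\sum_i|g_i(z)-d_i|\le(\ep+\sigma)n\quad\text{for all } z\in[0,1]^n.
\end{equation}

We may assume that $\phi_p(t-\ep-2\sigma)>0$. Take $0\le r<\phi_p(t-\ep-2\sigma)$, and define
\[
C:=\{y\in[0,1]^n:I_p(y)\le r\},\qquad
H_d:=\Bigl\{x\in[0,1]^n:d\cdot x>\max_{y\in C}d\cdot y\Bigr\}.
\]
The set $C$ is compact and convex, and contains $(p,\dots,p)$. Each $H_d$ is convex and disjoint from $C$, so $\pp(Y\in H_d)\le e^{-r}$ by Lemma \ref{convex}.

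Let $x$ be a vertex with $f(x)\ge tn$, so that $g(x)\ge tn$. On $C$ we have $f<(t-\ep-2\sigma)n$, and hence $g<(t-\ep-\sigma)n$. Lemma \ref{mvt} gives $z\in[0,1]^n$ such that
\[
\nabla g(z)\cdot(x-y)>(\ep+\sigma)n\quad\text{for all } y\in C.
\]
Choose $d$ for this $z$ by \eqref{net2}. Since $|x_i-y_i|\le1$, we get $d\cdot(x-y)>0$ for all $y\in C$, that is, $x\in H_d$. Therefore
\[
\pp(f(Y)\ge tn)\le\sum_{d\in\dd(\ep)}\pp(Y\in H_d)\le|\dd(\ep)|e^{-r},
\]
and it remains to let $r$ increase to $\phi_p(t-\ep-2\sigma)$.

If \eqref{net} holds on all of $[0,1]^n$, then \eqref{net2} holds with $f$ in place of $g$ and $0$ in place of $\sigma$. The rest of the proof goes through with the same substitutions.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\eta:=\delta\ep/(4K)$ and $\phi:=\phi_p(t-\delta)$. Since $\phi_p$ is nondecreasing, $\phi\le nK$. We claim that
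\begin{equation}\label{short}
\log\pp(f(Y)\ge tn)\le-\phi+\log|\dd(\eta)|+\frac{n\ep}4+\frac{2nK\sigma}\delta.
\end{equation}
If $\eta+2\sigma\le\delta$, this follows from Theorem \ref{clean}, even without the last two terms. Otherwise those two terms add up to $nK(\eta+2\sigma)/\delta>\phi$, and the right side is positive. This proves \eqref{short}.

Clearly $\mathcal{C}\ge\log|\dd(\eta)|+n\ep/4$. Since $\alpha\ge n\log4\ge n$ and $\gamma_{ij}\ge2Kc_{ij}/\delta$,
\[
\mathcal{S}\ge2\Bigl(\alpha\sum_{i,j}\gamma_{ij}^2\Bigr)^{1/2}\ge\frac{4nK\sigma}\delta.
\]
So \eqref{short} implies the upper bound.

Lastly, suppose that $\phi\ge1/11$. Then $f(p,\dots,p)<(t-\delta)n$, while $\max f\ge tn$ because $K<\infty$. Hence $\delta n<\sum_ib_i\le n\bar b$. Replacing $\log^+$ by $\log$ matters only if $u:=\eta/\bar b>1$. In that case $3n\ep=12nK\eta/\delta\ge12\phi u$, so the modified bound is at least $-\phi+12\phi u-\log u\ge u-\log u>0$, and holds trivially.
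\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $z\in[0,1]^n$ satisfy $f(z)\ge(t+\delta_0)n$; if there is no such $z$, the bound is vacuous. By \eqref{var}, Lemma \ref{round} and the inequality $\|g-f\|\le2a$,
\begin{align*}
\ee[(f(Z)-f(z))^2]&=\var(f(Z))+(g(z)-f(z))^2\\
&\le\frac14\sum_i(b_i^2+ac_{ii})=\frac{(\delta_0n)^2}{16}.
\end{align*}
Thus $\pp(f(Z)<tn)\le1/16$.

Next, $L_z(Z)$ has mean $I_p(z)$ and is a sum of $n$ independent terms. The $i$th term is constant if $z_i\in\{0,1\}$. Otherwise, with $\theta_i:=\log\frac{z_i}{1-z_i}$ and $\theta:=\log\frac p{1-p}$, its standard deviation is
\[
\sqrt{z_i(1-z_i)}\,|\theta_i-\theta|=\frac{|\theta_i-\theta|}{2\cosh(\theta_i/2)}\le1+\frac{|\theta|}2\le\frac{\ep_0\sqrt n}2.
\]
Chebyshev's inequality gives $\pp(L_z(Z)>I_p(z)+\ep_0n)\le1/4$. So with probability at least $1/2$, both $f(Z)\ge tn$ and $L_z(Z)\le I_p(z)+\ep_0n$. Consequently
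\[
\pp(f(Y)\ge tn)\ge\ee\bigl(e^{-L_z(Z)}1_{\{f(Z)\ge tn\}}\bigr)\ge\frac12e^{-I_p(z)-\ep_0n}.
\]
Optimizing over $z$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{free}}
Let $W':=\max_{[0,1]^n}(g-I)$. By Lemma \ref{round}, $|W'-W|\le\frac18\sum_ic_{ii}$.

\begin{proof}[Proof of the upper bound in Theorem \ref{free}]
For a vertex $x$ and $\lambda\in\rr^n$, let
\[
q_x(\lambda):=\min_{y\in[0,1]^n}\bigl(\lambda\cdot(x-y)+I(y)\bigr)=\sum_i\bigl(\lambda_ix_i-\log(1+e^{\lambda_i})\bigr).
\]
Then $\sum_xe^{q_x(\lambda)}=1$. As a function of $\lambda_i$, the $i$th summand has first derivative in $[-1,1]$ and second derivative in $[-1/4,0]$.

Fix $x$. Apply Lemma \ref{mvt} on $[0,1]^n\times\rr$ to the function $G(y,u):=g(y)-u$, the point $(x,0)$ and the set $\{(y,u):I(y)\le u\le0\}$, on which the maximum of $G$ is $W'$. Taking $u=I(y)$ in the conclusion and minimizing over $y$, we find $z\in[0,1]^n$ with
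\[
f(x)-W'\le q_x(\nabla g(z)).
\]
(Augeri \cite{augeri} uses such an inequality with a convex combination of gradients. For the connection between Lemma \ref{mvt} and convex duality, see \cite{lr}.) By Taylor's formula, Lemma \ref{round} and \eqref{net},
\begin{align*}
q_x(\nabla g(z))&\le\ee\,q_x(\nabla g(Z))+\frac18\sum_i\var(g_i(Z))\\
&\le\max_{d\in\dd(\ep)}q_x(d)+n\ep+\frac12\sum_ic_{ii}+\frac1{32}\sum_{i,j}c_{ij}^2.
\end{align*}
Exponentiate and sum over $x$. Since $\sum_x\max_de^{q_x(d)}\le|\dd(\ep)|$, this yields
\[
F\le W+\log|\dd(\ep)|+n\ep+\frac58\sum_ic_{ii}+\frac1{32}\sum_{i,j}c_{ij}^2.
\]
The other entry of the minimum is covered by $F\le a+n\log2\le W+2a$, where the second inequality comes from evaluating $f-I$ at the center of the cube.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{free}]
For each $z$, Jensen's inequality gives
\[
e^F\ge\ee\,e^{f(Z)-\log\mu_z(Z)}\ge e^{g(z)-I(z)}.
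\]
Hence $F\ge W'\ge W-\frac18\sum_ic_{ii}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{augeri} F.~Augeri. Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} \textbf{48} (2020), 2404--2448.

\bibitem{augeri2} F.~Augeri. A transportation approach to the mean-field approximation. arXiv:1903.08021.

\bibitem{acl} D.~Aussel, J.-N.~Corvellec and M.~Lassonde. Nonsmooth constrained optimization and multidirectional mean value inequalities. \emph{SIAM J. Optim.} \textbf{9} (1999), 690--706.

\bibitem{austin} T.~Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.} \textbf{47} (2019), 4002--4023.

\bibitem{cd} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.} \textbf{299} (2016), 396--450.

\bibitem{cv} S.~Chatterjee and S.~R.~S.~Varadhan. The large deviation principle for the Erd\H{o}s--R\'enyi random graph. \emph{European J. Combin.} \textbf{32} (2011), 1000--1017.

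\bibitem{cl} F.~H.~Clarke and Yu.~S.~Ledyaev. Mean value inequalities. \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 1075--1083.

\bibitem{cook} N.~Cook and A.~Dembo. Large deviations of subgraph counts for sparse Erd\H{o}s--R\'enyi graphs. \emph{Adv. Math.} \textbf{373} (2020), 107289.

\bibitem{csiszar} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} \textbf{12} (1984), 768--793.

\bibitem{eldan} R.~Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} \textbf{28} (2018), 1548--1596.

\bibitem{lr} A.~S.~Lewis and D.~Ralph. A nonlinear duality result equivalent to the Clarke--Ledyaev mean value inequality. \emph{Nonlinear Anal.} \textbf{26} (1996), 343--350.

\bibitem{lz} E.~Lubetzky and Y.~Zhao. On the variational problem for upper tails in sparse random graphs. \emph{Random Structures Algorithms} \textbf{50} (2017), 420--436.

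\bibitem{yan} J.~Yan. Nonlinear large deviations: beyond the hypercube. arXiv:1703.08887.

\end{thebibliography}
\end{document}
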